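\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[The $\rho$-Nitsche conjecture for spherical and flat metrics]{The $\rho$-Nitsche conjecture for spherical and flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $A'$ be circular annuli and let $\rho$ be a radial metric on $A'$. Kalaj proved that the mean distortion with respect to $\rho$ has a minimizer exactly under the $\rho$-Nitsche condition. He conjectured that no $\rho$-harmonic homeomorphism of $A$ onto $A'$ exists when the condition fails. He has recently shown that, for the hyperbolic metric, this is true for thin targets and false for wide ones. We prove the conjecture for the spherical metric and every annulus centred at a pole and contained in the hemisphere, and we determine the case of equality. The hemisphere is the exact range: the conjecture fails as soon as the outer circle crosses the equator. We also prove a sharp bound for radial metrics of nonpositive curvature. It gives the conjecture for all flat radial metrics, and it includes a short proof of the theorem of Iwaniec, Kovalev and Onninen.
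\end{abstract}

\section{Introduction}

\subsection{Radial metrics}
Write $A(p,q)=\{w:p<|w|<q\}$ and fix $A=A(r,1)$, $A'=A(\tau,\sigma)$, where $0<r<1$ and $0<\tau<\sigma<\infty$. A \emph{radial metric} on $A'$ is $\rho(|w|)|dw|$, with $\rho$ smooth and positive on $[\tau,\sigma]$. For $w=se^{i\theta}$, let $u$ be a primitive of $\rho(s)$ and put $G(u)=s\rho(s)$. The metric becomes
\[
du^2+G(u)^2d\theta^2,\qquad u_0<u<u_1,
\]
and its Gauss curvature is $K=-G''/G$. We use the abbreviations
\[
G_0=G(u_0),\qquad G_1=G(u_1),\qquad a=G'(u),\qquad a_0=G'(u_0).
\]
Following \cite{K}, the metric is called \emph{regular} if $G\ge G_0$.

\subsection{Harmonic mappings}
Put $T=\log(1/r)$ and $\T=\mathbb R/2\pi\mathbb Z$. By means of $z=x+iy\mapsto re^z$ we identify $A$ with the cylinder $(0,T)\times\T$. The mean of a function $f$ over the circle $\{x\}\times\T$ is denoted by $\av f=\av f(x)$.

A $C^2$ mapping $h=(u,\theta):A\to A'$ is \emph{$\rho$-harmonic} if
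\begin{equation}\label{el}
\Delta u=GG'|\nabla\theta|^2,\qquad \operatorname{div}(G^2\nabla\theta)=0 .
\end{equation}
This system is invariant under conformal and anticonformal changes of $z$. Its solutions are smooth, and real analytic if $\rho$ is. Set
\begin{gather*}
e=|h_x|^2+|h_y|^2=|\nabla u|^2+G^2|\nabla\theta|^2,\qquad J=G(u_x\theta_y-u_y\theta_x),\\
W^\pm=2u_z\pm2iG\theta_z .
\end{gather*}
Then $|W^+|^2=e+2J$, and \eqref{el} is equivalent to
\begin{equation}\label{W}
W^\pm_{\bar z}=\mp\, ia\,\theta_{\bar z}\,W^\pm .
\end{equation}
This is the first order form of the Bochner identities of \cite{SY}. In particular the Hopf differential $\phi=W^+W^-$ is holomorphic, and $\re\phi=|h_x|^2-|h_y|^2$.

We use Lewy's theorem for curved metrics \cite[Theorem~1]{M}: \emph{a homeomorphism between planar domains which is harmonic for a smooth conformal metric on the target is a diffeomorphism.} No boundary regularity of $h$ is assumed in our results.

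\section{Radial $\rho$-harmonic mappings and the $\rho$-Nitsche conjecture}

Let $\rho$ be regular. A radial mapping $(u(x),y)$ is harmonic when $u''=GG'(u)$, so that $u'^2-G(u)^2$ is constant. It follows that a radial harmonic homeomorphism of $A$ onto $A'$ exists if and only if
\begin{equation}\label{nit}
T\le T_*:=\int_{u_0}^{u_1}\frac{du}{\sqrt{G(u)^2-G_0^2}}
=\int_\tau^\sigma\frac{\rho(s)\,ds}{\sqrt{s^2\rho^2(s)-\tau^2\rho^2(\tau)}} .
\end{equation}
This is the \emph{$\rho$-Nitsche condition}. If $a_0>0$ and $T=T_*$, the mapping is the \emph{critical Nitsche map} $h^\#=(U(x),y)$, where
\begin{equation}\label{U}
U''=GG'(U),\qquad U(0)=u_0,\qquad U'(0)=0 .
\end{equation}

The main result of \cite{K} (Theorems~3.1 and~3.3 of the arXiv version) extends the work of Astala, Iwaniec and Martin \cite{AIM}. It says that the mean distortion
\[
\mathcal K_\rho[f]=\int_{A'}\frac{|f_w|^2+|f_{\bar w}|^2}{|f_w|^2-|f_{\bar w}|^2}\,\rho^2\,dm
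\]
attains its infimum over the homeomorphisms $f:A'\to A$ of finite distortion which preserve the order of the boundary circles if and only if \eqref{nit} holds. The inverse of the minimizer is then a radial harmonic mapping. The same paper proposes that the obstruction applies to all harmonic homeomorphisms, whether they are minimizers or not.

\begin{conjecture}[Kalaj \cite{K}]\label{conj}
If $\rho$ is regular and there is a $\rho$-harmonic homeomorphism of $A$ onto $A'$, then \eqref{nit} holds.
\end{conjecture}

For $\rho=1$ this is Nitsche's conjecture \cite{N}, proved by Iwaniec, Kovalev and Onninen \cite{IKO}. Another proof, valid in all dimensions, is due to Deng, Li, Liu and Ma \cite{DLLM}. The density $|w|^{-2}$, which inversion carries to the Euclidean one, is considered in \cite{FT}. For curved metrics, including the spherical one, necessary conditions weaker than \eqref{nit} were found in \cite{K11,K17}.

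The closest earlier work is \cite{K26}. There Kalaj proves Conjecture~\ref{conj} for the hyperbolic disk when $u_1-u_0$ is small. He disproves it for large $u_1$, both for the hyperbolic disk and for all complete rotational metrics on the plane with $K\le-\kappa^2<0$. To our knowledge, no curved metric was known for which the conjecture holds without a smallness assumption.

\section{Statement of the main results}

For $0<\lambda\le1$ consider the metric of curvature $1$
\begin{equation}\label{sph}
\rho(s)=\frac{2\lambda s^{\lambda-1}}{1+s^{2\lambda}},\qquad u=2\arctan s^\lambda,\qquad G(u)=\lambda\sin u .
\end{equation}
For $\lambda=1$ this is the round sphere, and for $\lambda<1$ it has two conical points. The equator is the circle $s=1$.

\begin{theorem}\label{sphere}
Let $\rho$ be given by \eqref{sph} and let $0<\tau<\sigma\le1$. A $\rho$-harmonic homeomorphism of $A$ onto $A'$ exists if and only if $T\le T_*$. If $T=T_*$, every such homeomorphism is $h^\#$ preceded by a conformal or anticonformal automorphism of $A$.
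\end{theorem}

In nonpositive curvature Conjecture~\ref{conj} is false in general, but the following bound holds.

\begin{theorem}\label{neg}
Let $\rho$ be a radial metric with $K\le0$ and $a_0=1+\tau\rho'(\tau)/\rho(\tau)>0$. If there is a $\rho$-harmonic homeomorphism of $A$ onto $A'$, then
\begin{equation}\label{cosh}
\frac{\sigma\rho(\sigma)}{\tau\rho(\tau)}\ge\cosh(a_0T).
\end{equation}
Equality holds for the critical Nitsche map of a flat metric.
\end{theorem}

The next theorem shows that the conjecture fails for a different reason from the one found in \cite{K26}, namely concavity of the outer boundary.

\begin{theorem}\label{fail}
Let $\rho$ be real analytic on $[\tau,\sigma]$. Assume that $G>G_0$ on $(u_0,u_1]$ and that $G'(u_0)>0>G'(u_1)$. Then for some $T>T_*$ there is a $\rho$-harmonic diffeomorphism of $A(e^{-T},1)$ onto $A'$.
\end{theorem}

The metric \eqref{sph} is regular on $A'$ exactly when $\tau\sigma\le1$.

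\begin{corollary}\label{c1}
Let $\rho$ be given by \eqref{sph} and let $\tau\sigma<1$. Then Conjecture~\ref{conj} holds for the target $A(\tau,\sigma)$ and all $r$ if and only if $\sigma\le1$.
\end{corollary}

\begin{corollary}\label{c2}
Let $\rho=|w|^{\lambda-1}$ with $\lambda\ne0$. A $\rho$-harmonic homeomorphism of $A$ onto $A'$ exists if and only if
\[
(\sigma/\tau)^{|\lambda|}\ge\tfrac12\bigl(r^\lambda+r^{-\lambda}\bigr).
\]
Thus Conjecture~\ref{conj} is true for all regular flat metrics.
\end{corollary}

\begin{remark}
For these flat metrics, and in the setting of Theorem~\ref{sphere}, the theorem of \cite{K} is therefore strengthened: if $\mathcal K_\rho$ has no minimizer, there is no harmonic homeomorphism at all. In the setting of Theorem~\ref{fail} there are harmonic diffeomorphisms although no minimizer exists.
\end{remark}

\begin{remark}
We expect Conjecture~\ref{conj} to hold whenever $K\ge0$ and $G'\ge0$, but we have not proved this. Our method leaves open variable positive curvature, the metrics \eqref{sph} with $\lambda>1$ and $\sigma\le1$, and the borderline case $\tau\sigma=1$ of Corollary~\ref{c1}.
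\end{remark}

\section{Proof of Theorem~\ref{sphere} and Theorem~\ref{neg}}

\subsection{A coordinate adapted to the mapping}
Let $h$ be a harmonic homeomorphism of $A$ onto $A'$. After an automorphism of $A$, we may assume that $h$ preserves the orientation and the order of the ends. Then $J>0$ by Lewy's theorem. For small $\varepsilon>0$ the set
\[
A_\varepsilon=\{u_0+\varepsilon<u<u_1-\varepsilon\}\subset A
\]
is a smoothly bounded annulus. It is conformally equivalent, smoothly up to the boundary, to a cylinder $(0,T_\varepsilon)\times\T$. The sets $A_\varepsilon$ exhaust $A$, so $T_\varepsilon\to T$.

The quantities in \eqref{cosh} depend continuously on $u_0$ and $u_1$. So does $T_*$ in the setting of Theorem~\ref{sphere}, being the time at which the solution of \eqref{U} reaches $u_1$, with positive speed. It therefore suffices to prove both inequalities under the following assumption.
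\begin{equation}\label{smooth}
\begin{gathered}
h\text{ is a diffeomorphism of }[0,T]\times\T\text{ onto }\overline{A'},\text{ with }J>0,\\
u(0,\cdot)=u_0,\qquad u(T,\cdot)=u_1 .
\end{gathered}
\end{equation}
In the spherical case we may also assume $u_1<\pi/2$. Under \eqref{smooth}, $u_x>0$ and $\theta_y>0$ on both boundary circles, and $\av{\theta_y}=1$. As in \cite{IKO}, the sign of the Jacobian on the inner circle will be essential.

Let $g$ be the solution of
\begin{equation}\label{g}
\Delta g=0,\qquad g(T,\cdot)=0,\qquad g_x(0,\cdot)=-\theta_y(0,\cdot),
\end{equation}
and put $S=\av{g\theta_y}(0)$.

\begin{lemma}\label{coord}
We have $g>0$ for $x<T$, and $S\ge T$. There is a conformal diffeomorphism $Z=\xi+i\eta$ of $[0,T]\times\T$ onto a set of area $2\pi S$ of the form
\[
\{(\xi,\eta)\in\mathbb R\times\T:\ b(\eta)\le\xi\le S\},
\]
where $b<S$ is smooth and has mean zero. The circle $x=0$ corresponds to the graph of $b$, and $\eta=\theta$ there.
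\end{lemma}

\begin{proof}
The harmonic function $-g_x$ is positive on $x=0$. Its normal derivative on $x=T$ vanishes, because $g_{xx}=-g_{yy}=0$ there. Hence $-g_x>0$ on the closed cylinder, and $g>0$ for $x<T$. Moreover $\av{-g_x}\equiv1$, so Green's formula gives
\[
2\pi S=\iint|\nabla g|^2\ge2\pi T .
\]
Let $\eta$ be the conjugate of $\xi=S-g$ on the strip $[0,T]\times\mathbb R$. Since $\eta_y=-g_x$, we can normalize it by $\eta=\theta$ on $x=0$, and $Z(z+2\pi i)=Z(z)+2\pi i$. As $\re Z'=-g_x>0$ on a convex set, $Z$ is injective. The line $x=T$ is mapped onto $\xi=S$. The line $x=0$ is mapped onto the graph of the function $b$ defined by $b(\theta(0,y))=S-g(0,y)$. The mean of $b$ is $S-\av{g\theta_y}(0)=0$.
\end{proof}

\subsection{Nonpositive curvature}
\begin{proof}[Proof of Theorem~\ref{neg}]
Assume \eqref{smooth}, and let $X$ solve
\[
\Delta X=KJ,\qquad X(T,\cdot)=0,\qquad X_x(0,\cdot)=-a_0\theta_y(0,\cdot).
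\]
The function $X-a_0g$ is superharmonic and has zero mixed boundary data. Hence $X\ge a_0g\ge0$.

Since $d(a\,d\theta)=-KJ\,dx\wedge dy$, the form $X_x\,dy-X_y\,dx+a\,d\theta$ is closed. It vanishes along $x=0$, so it equals $dY$ for a single-valued function $Y$ with $Y(0,\cdot)=0$. For $\Xi=X+iY$ this means $\Xi_{\bar z}=ia\theta_{\bar z}$. By \eqref{W}, the function
\[
F=\tfrac12\bigl(W^+e^{\Xi}-W^-e^{-\Xi}\bigr)=2u_z\sinh\Xi+2iG\theta_z\cosh\Xi
\]
is holomorphic on the cylinder, so $\av F$ is constant. On the boundary $u_y=0$, and therefore
\begin{align*}
\re F&=u_x\sinh X+G_0\theta_y\cosh X\ge G_0\theta_y\cosh(a_0g)&&\text{on }x=0,\\
\re F&=G_1\theta_y\cos Y\le G_1\theta_y&&\text{on }x=T .
\end{align*}
Jensen's inequality for the probability measure $\theta_y\,dy/2\pi$ and Lemma~\ref{coord} give
\[
G_1\ge G_0\av{\theta_y\cosh(a_0g)}(0)\ge G_0\cosh(a_0S)\ge G_0\cosh(a_0T).
\]
If $K=0$, then \eqref{U} gives $G(U(x))=G_0\cosh(a_0x)$, so equality holds for $h^\#$.
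\end{proof}

\subsection{Inequalities for circular means}\label{means}
Let now $G=\lambda\sin u$ and $0<u_0<u_1<\pi/2$, and assume \eqref{smooth}. Then $a=\lambda\cos u$ and $G^2+a^2=\lambda^2$. Until the equality case is treated, \emph{$z=x+iy$ denotes the coordinate $Z$ of Lemma~\ref{coord}}. Thus $h$ is harmonic in $\Omega=\{b(y)<x<S\}$, and $h=(u_0,y)$ on the curve $\Gamma=\{x=b(y)\}$.

Extend $h$ to the half-cylinder $x\le S$ by setting $h=(u_0,y)$ for $x\le b(y)$. The same collapsing onto the inner circle occurs in the limits of minimizing sequences in \cite{AIM}. The extension is Lipschitz, and to the left of $\Gamma$ it has
\[
W^+=G_0,\qquad \phi=-G_0^2,\qquad e=G_0^2,\qquad J=0 .
\]
Put $\Phi=\log(\cos u_0/\cos u)$. For the extended mapping define
\[
E=\av e,\qquad \alpha=\av{a\theta_y},\qquad R=\av{\Phi_x},\qquad
\ell(x)=a_0x-\int_{-\infty}^x(a_0-\alpha).
\]

\begin{lemma}[The main lemma]\label{main}
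The function $\alpha$ is Lipschitz, and $0<\alpha\le a_0$. For almost every $x<S$ we have $R(x)\ge0$ and
\begin{align}
E&\ge G_0^2+2(a_0^2-\alpha^2),\label{I}\\
E&\ge G_0^2e^{2\ell}+2\alpha',\label{II}\\
R(x)&\ge G_0^2x+\int_{-\infty}^x\bigl(E-G_0^2+R^2+\av{\Phi_y^2}\bigr).\label{III}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega_t=\Omega\cap\{x<t\}$ and $m(t)=|\Omega_t|/2\pi$. Since $b$ has mean zero,
\[
m(t)=\av{(t-b)_+}\ge t .
\]
Put $\nu=1-ib'(y)$, so that $dz=i\nu\,dy$ along $\Gamma$. For $f\in C^1(\overline\Omega)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{\{b<t\}}f(t,y)\,dy=\int_{\{b<t\}}f(b(y),y)\,\nu\,dy+2\iint_{\Omega_t}f_{\bar z}\,dx\,dy .
\end{equation}
The functions $u-u_0$ and $\theta-y$ vanish on $\Gamma$. Hence their derivatives from the side of $\Omega$ satisfy $2u_z=p\bar\nu$ and $2G_0(\theta-y)_z=q\bar\nu$, with $p>0$ and $q$ real. So
\begin{equation}\label{bdry}
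W^\pm=\pm G_0+(p\pm iq)\bar\nu\qquad\text{on }\Gamma .
\end{equation}

Stokes' theorem for the form $a\,d\theta$ gives $\alpha'=-\av J\le0$. Since $\alpha=a_0$ near $-\infty$ and $\alpha(S)=\lambda\cos u_1>0$, the first assertion follows.

\smallskip
\emph{Proof of \eqref{I}.} By \eqref{bdry}, on $\Gamma$ we have
\[
\re\bigl[(\phi+G_0^2)\nu\bigr]=\re\bigl[(p^2+q^2)\bar\nu-2iqG_0\bigr]\,|\nu|^2=(p^2+q^2)|\nu|^2\ge0 .
\]
Formula \eqref{stokes} with $f=\phi+G_0^2$ yields $\av{\re\phi}\ge-G_0^2$, that is,
\begin{equation}\label{hopf}
E\ge2\av{|h_y|^2}-G_0^2 .
\end{equation}
Regard $(u,\theta)$ as polar coordinates on the unit sphere. For fixed $x$, the curve $y\mapsto(u,\theta)(x,y)$ is a Lipschitz Jordan curve which winds once around the pole. It encloses the area
\[
\mathcal A=\int_0^{2\pi}(1-\cos u)\theta_y\,dy=2\pi(1-\alpha/\lambda).
\]
By the isoperimetric inequality on the sphere (see \cite{O}), its length $\mathcal L$ satisfies
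\[
\mathcal L^2\ge\mathcal A(4\pi-\mathcal A)=4\pi^2(1-\alpha^2/\lambda^2).
\]
As $\lambda\le1$, we have $|h_y|^2\ge\lambda^2(u_y^2+\sin^2u\,\theta_y^2)$. Thus $\av{|h_y|^2}\ge\lambda^2-\alpha^2$. Together with \eqref{hopf} and $\lambda^2=G_0^2+a_0^2$, this proves \eqref{I}.

\smallskip
\emph{Proof of \eqref{II}.} The function $W^+$ has no zeros in $\overline\Omega$, because $J>0$. On $\Gamma$ write $\nu=e^{i\omega}/\cos\omega$ with $|\omega|<\pi/2$. By \eqref{bdry}, $\re(W^+\nu/G_0)\ge1$. Hence
\[
W^+\nu/G_0=\varrho e^{i\omega_1},\qquad|\omega_1|<\pi/2,\qquad\varrho\ge1/\cos\omega_1 .
\]
Therefore $f=\log(W^+/G_0)$ has a single-valued branch in $\overline\Omega$ which equals $\log(\varrho\cos\omega)+i(\omega_1-\omega)$ on $\Gamma$. The convexity of $-\log\cos$ shows that, on $\Gamma$,
\[
\re(f\nu)\ge-\log\cos\omega_1+\log\cos\omega-(\omega_1-\omega)\tan\omega\ge0 .
\]
By \eqref{W}, $\re(2f_{\bar z})=a\theta_y$. To the left of $\Gamma$ we have $|W^+|=G_0$ and $a\theta_y=a_0$. So \eqref{stokes} gives
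\[
\av{\log(|W^+|/G_0)}(t)\ge\frac1{2\pi}\iint_{\Omega_t}a\theta_y
=a_0m(t)-\int_{-\infty}^t(a_0-\alpha)\ge\ell(t).
\]
By Jensen's inequality, $E-2\alpha'=\av{|W^+|^2}\ge G_0^2e^{2\ell}$.

\smallskip
\emph{Proof of \eqref{III}.} In $\Omega$, equation \eqref{el} gives
\[
\Delta\Phi=\frac{|\nabla u|^2}{\cos^2u}+G^2|\nabla\theta|^2=e+|\nabla\Phi|^2 .
\]
On $\Gamma$ we have $2\Phi_z\nu=p|\nu|^2\tan u_0>0$. Taking $f=2\Phi_z$ in \eqref{stokes}, we obtain
\[
R(t)\ge\frac1{2\pi}\iint_{\Omega_t}\bigl(e+|\nabla\Phi|^2\bigr)
=G_0^2m(t)+\int_{-\infty}^t\bigl(E-G_0^2+\av{|\nabla\Phi|^2}\bigr).
\]
The middle term is nonnegative, so $R\ge0$. Since $m(t)\ge t$ and $\av{\Phi_x^2}\ge R^2$, inequality \eqref{III} follows.
\end{proof}

\subsection{Comparison with the critical Nitsche map}
Let $U$ solve \eqref{U}, and let $T_e$ be the first time at which $U=\pi/2$. Set $U(t)=u_0$ for $t<0$. For $t<T_e$ put
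\[
\hat\alpha=\lambda\cos U,\qquad\hat\ell(t)=\int_0^t\hat\alpha,\qquad
\hat E=G_0^2+2(a_0^2-\hat\alpha^2)=U'^2+G(U)^2 .
\]
For $t\ge0$ we have $(U'+G(U))'=\hat\alpha\,(U'+G(U))$ and $\hat\alpha'=-G(U)U'$. Hence
\begin{equation}\label{model}
\hat E=G_0^2e^{2\hat\ell}+2\hat\alpha'\qquad(t\ge0).
\end{equation}
So the critical map gives equality in both \eqref{I} and \eqref{II}. For a general mapping, \eqref{I} is useful when $\alpha$ is small and \eqref{II} when $\alpha$ is large. We combine them by running the critical map with a delay.

\begin{lemma}\label{delay}
If $x\le S$ and $x<T_e$, then
\[
\int_{-\infty}^x(E-G_0^2)\ge\int_{-\infty}^x(\hat E-G_0^2).
\]
\end{lemma}

\begin{proof}
Define $t=t(x)$ by
\[
t'=\min\{1,\alpha(x)/\hat\alpha(t)\},\qquad t(x)=x\ \text{ near }-\infty .
\]
Then $t\le x<T_e$, so $\hat\alpha(t)>0$ and $t$ is well defined. We have $(\hat\ell(t))'\le\alpha=\ell'$, and the two functions agree near $-\infty$. Thus $\hat\ell(t(x))\le\ell(x)$. Put
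\[
D(x)=\int_{-\infty}^x(E-G_0^2)-\int_{-\infty}^{t(x)}(\hat E-G_0^2)-2a_0^2\,(x-t(x)).
\]
Almost everywhere on the set $\alpha\le\hat\alpha(t)$, inequality \eqref{I} gives
\[
D'\ge2\hat\alpha(t)^2t'-2\alpha^2=2\alpha\,(\hat\alpha(t)-\alpha)\ge0 .
\]
On the set $\alpha>\hat\alpha(t)$ we have $t'=1$. Also $t>0$ there, because $\alpha\le a_0$. By \eqref{II} and \eqref{model},
\[
D'=E-\hat E(t)\ge2\,(\alpha-\hat\alpha(t))' .
\]
So the locally Lipschitz function $D-2(\alpha-\hat\alpha(t))_+$ is nondecreasing. It vanishes near $-\infty$, and hence $D\ge0$. The lemma follows, since $\hat E-G_0^2\le2a_0^2$ on $[t(x),x]$.
\end{proof}

\begin{lemma}\label{final}
Let $\delta=\int_{-\infty}^{S/2}\av{\Phi_y^2}\,dx$. Then $S<T_e$ and
\begin{equation}\label{quant}
\cos U(S)-\cos u_1\ge\frac{S\cos^2u_0}{4(2+S)}\,\delta .
\end{equation}
In particular $T\le S\le T_*$.
\end{lemma}

\begin{proof}
For $0\le x\le S$ with $x<T_e$, set
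\[
\tilde R(x)=\int_0^x(\hat E+R^2)+\delta\,\mathbf 1_{\{x>S/2\}},\qquad
\zeta(x)=\cos u_0\,\exp\Bigl(-\int_0^x\tilde R\Bigr).
\]
By \eqref{III} and Lemma~\ref{delay}, $0\le\tilde R\le R$ almost everywhere. Since $R\ge0$,
\[
\int_0^x\tilde R\le\av\Phi(x)\le\log\frac{\cos u_0}{\cos u_1},
\]
and therefore $\zeta\ge\cos u_1>0$. Moreover
\[
\mu:=-(\zeta''+\hat E\zeta)=\zeta\,(\tilde R'-\tilde R^2-\hat E)
\]
is a nonnegative measure, with an atom of mass $\delta\zeta(S/2)$ at $S/2$ when this point lies in the interval.

The function $\varphi=\cos U$ solves $\varphi''+\hat E\varphi=0$, and it has the same initial data as $\zeta$. Variation of constants gives
\begin{equation}\label{voc}
\varphi(x)-\zeta(x)=\int_0^x\varphi(x)\varphi(t)\Bigl(\int_t^x\varphi^{-2}\Bigr)d\mu(t)\ge0 .
\end{equation}
Thus $\varphi\ge\cos u_1$ on our interval. As $\varphi(T_e)=0$, this forces $S<T_e$.

Both $\varphi$ and $\zeta$ are positive and concave on $[0,S]$, so both are at least $\frac12\cos u_0$ at $S/2$. Since $|\varphi'|\le1$, we have $\varphi(t)\le\varphi(S)+S-t$. Hence
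\[
\varphi(S)\int_{S/2}^S\varphi^{-2}\ge\frac{S/2}{\varphi(S)+S/2}\ge\frac S{2+S}.
\]
Keeping only the atom in \eqref{voc} with $x=S$, we get \eqref{quant}. In particular $U(S)\le u_1$, which means $S\le T_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
If $T\le T_*$, there is a radial harmonic homeomorphism. The converse follows from Lemma~\ref{final} and the reduction to \eqref{smooth}.

Suppose that $T=T_*$. Normalize $h$ as at the beginning of this section, and let $z$ again be the coordinate of $A=(0,T)\times\T$. Apply Lemmas~\ref{coord} and~\ref{final} to $h|_{A_\varepsilon}$, and mark the resulting objects with the index $\varepsilon$. Since $T_\varepsilon\le S_\varepsilon\le T_{*,\varepsilon}$, we have $S_\varepsilon\to T$. Then the left side of \eqref{quant} tends to zero, and so $\delta_\varepsilon\to0$.

Regard $Z_\varepsilon$ as a holomorphic function of $z\in A_\varepsilon$. Let $C=(c,T-c)\times\T$ with $c>0$. For small $\varepsilon$ we have $C\subset A_\varepsilon$ and $\av{Z_\varepsilon'}=1$ on $C$, so
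\[
\iint_C|Z_\varepsilon'-1|^2=\iint_C|Z_\varepsilon'|^2-|C|\le2\pi(S_\varepsilon-T+2c).
\]
As $c$ is arbitrary, $Z_\varepsilon'\to1$ locally uniformly in $A$. Because $\re Z_\varepsilon<S_\varepsilon$, it follows that $\re Z_\varepsilon\le x+o(1)$ locally uniformly. For small $\varepsilon$, the band $T/8<x<T/4$ thus lies in $\{\re Z_\varepsilon<S_\varepsilon/2\}$. Now $\delta_\varepsilon\to0$ implies that $u_y=0$ on this band. By analyticity, $u=u(x)$ in all of $A$, and $u'>0$.

Averaging \eqref{el} over circles gives
\[
u''=GG'\av{|\nabla\theta|^2}\ge GG'.
\]
Hence $u'^2-G^2$ is nondecreasing, and $u'^2\ge G^2-G_0^2$. Since $T=T_*$, equality must hold throughout. Then $u=U$ and $\av{|\nabla\theta|^2}=1=\av{\theta_y}^2$, so $\theta-y$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{fail} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{fail}]
The hypotheses imply that $T_*<\infty$, that $U''(0)>0$, and that $U'>0$ on $(0,T_*]$. Continue $G$ analytically, and continue $U$ to a compact interval $I$ which contains $[0,T_*]$ in its interior and on which $U'$ vanishes only at $0$. We perturb $h^\#$ with a large frequency $n\in\mathbb N$, to be fixed in Step~3.

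\smallskip
\emph{Step 1: construction.} We solve \eqref{el} on $I\times\T$ with the Cauchy data
\[
u=u_0,\qquad u_x=0,\qquad\theta=y,\qquad\theta_x=\varepsilon\sin ny\qquad\text{on }x=0 .
\]
For $\psi=(u-U,\theta-y)$ the system reads $\Delta\psi=F(x,\psi,\psi_x,\psi_y)$. Here $F(x,\cdot)$ is holomorphic in a fixed neighbourhood of $0$ and vanishes at $0$. In terms of Fourier coefficients in $y$, the problem is
\[
\psi_j(x)=\frac{\sinh jx}{j}\,\psi_j'(0)+\int_0^x\frac{\sinh j(x-t)}{j}\,F_j(t)\,dt ,
\]
with the usual interpretation for $j=0$. Fix $M>\max_I|x|$ and use the Banach algebra norms
\[
\|f\|_x=\sum_j|f_j|\,e^{(M-|x|)|j|}.
\]
For $t$ between $0$ and $x$, the multipliers $j^{-1}\sinh j(x-t)$, $\cosh j(x-t)$ and $\sinh j(x-t)$ are uniformly bounded from $\|\cdot\|_t$ to $\|\cdot\|_x$. So $(\psi,\psi_x,\psi_y)$ satisfies a Volterra equation whose nonlinearity is Lipschitz near $0$. For small $|\varepsilon|$, Picard iteration converges on all of $I$, holomorphically in $\varepsilon$. By elliptic regularity, the solution is smooth in $(x,y,\varepsilon)$ in the interior.

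The quotient $(u-u_0)/x^2$ is smooth and positive. Hence the conditions $U(v)=u$ and $\operatorname{sgn}v=\operatorname{sgn}x$ define a smooth function $v(x,y,\varepsilon)$ for $x$ near $[0,T_*]$. The mapping $(x,y)\mapsto(v,\theta)$ is the identity for $\varepsilon=0$. Consequently, for small $\varepsilon$, $h=(u,\theta)$ is a harmonic diffeomorphism of the annulus $\Omega^\varepsilon=\{0<v<T_*\}$ onto $A'$. Let $(0,T)\times\T$ be the cylinder conformally equivalent to $\Omega^\varepsilon$. It remains to arrange that $T>T_*$.

\smallskip
\emph{Step 2: expansion.} Consider
\[
(P,Q,B)=\frac{(|\nabla v|^2,\ \nabla v\cdot\nabla\theta,\ |\nabla\theta|^2)}{v_x\theta_y-v_y\theta_x}
\]
as functions of $(v,\theta)$. Then $PB=1+Q^2$, and the conjugate differentials are
\[
{*}dv=P\,d\theta-Q\,dv,\qquad{*}d\theta=Q\,d\theta-B\,dv .
\]
Write $k=U'(v)$ and $G=G(U(v))$. From now on primes denote derivatives in $v$, and $\av\cdot$ is the mean in $\theta$. Equations \eqref{el} become
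\begin{equation}\label{hod}
(kP)_v+kQ_\theta=k'B,\qquad(G^2Q)_v+G^2B_\theta=0 .
\end{equation}
The terms of first order in $\varepsilon$ of $u$ and $\theta$ are multiples of $\cos ny$ and $\sin ny$ respectively. Hence
\begin{align*}
P&=1-\varepsilon\beta(v)\cos n\theta+\varepsilon^2P_2+O(\varepsilon^3),\\
B&=1+\varepsilon\beta(v)\cos n\theta+\varepsilon^2B_2+O(\varepsilon^3),\\
Q&=\varepsilon\gamma(v)\sin n\theta+O(\varepsilon^2),
\end{align*}
with coefficients smooth on $[0,T_*]$. Here $\gamma(0)=1$ and $\av{P_2+B_2}=\frac12(\beta^2+\gamma^2)$. The first order terms of \eqref{hod}, and the mean of the second order terms of its first equation, give
\begin{equation}\label{lin}
(k^2\beta)'=nk^2\gamma,\qquad(G^2\gamma)'=nG^2\beta,\qquad
(k^2\av{P_2})'=\tfrac12kk'(\beta^2+\gamma^2).
\end{equation}
Dirichlet's principle, with $v$ as a test function, gives $T_*^2/T\le\int_0^{T_*}\av P\,dv$. Using \eqref{lin} and $k(0)=0$, we obtain
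\begin{equation}\label{gain}
T\ge T_*-\frac{\varepsilon^2}2\int_0^{T_*}\Lambda\,(\beta^2+\gamma^2)\,dv+O(\varepsilon^3),
\qquad\Lambda(v)=kk'\int_v^{T_*}k^{-2}.
\end{equation}

\smallskip
\emph{Step 3: choice of $n$.} The weight $\Lambda$ does not depend on $n$. It is bounded, since $k$ is comparable to $v$. The hypothesis on the outer boundary means that $k'(T_*)<0$, so $\Lambda<0$ on an interval $(v_1,T_*)$ with $v_1>0$. Below, $c$ and $C$ are positive constants independent of $n$.

By \eqref{lin}, $\beta$ and $\gamma$ are nonnegative, and $H=k^2\beta+G^2\gamma$ is positive and increasing. On $[0,v_1]$ we therefore have
\[
\gamma\le CH(v_1),\qquad\beta=nk^{-2}\int_0^vk^2\gamma\le CnH(v_1).
\]
On $[v_1,T_*]$ we have $H'=n(k^2\gamma+G^2\beta)\ge cnH$. So $\beta^2+\gamma^2\ge ce^{cn}H(v_1)^2$ on the middle third of this interval. Thus
\[
\int_0^{T_*}\Lambda\,(\beta^2+\gamma^2)\,dv\le(Cn^2-ce^{cn})H(v_1)^2<0
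\]
for large $n$. Fix such an $n$. Then \eqref{gain} gives $T>T_*$ for all small $\varepsilon\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
If $\sigma\le1$, apply Theorem~\ref{sphere}. If $\tau\sigma<1<\sigma$, then $u_0<\pi/2<u_1<\pi-u_0$, and Theorem~\ref{fail} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The isometry $w\mapsto1/w$ replaces $\lambda$ by $-\lambda$, so let $\lambda>0$. Then $G=s^\lambda$, $a\equiv\lambda$ and $\cosh(\lambda T_*)=(\sigma/\tau)^\lambda$. Hence \eqref{cosh} coincides with \eqref{nit}. Every flat radial metric is a constant multiple of some $|w|^{\lambda-1}$. In the remaining case $\lambda=0$ we have $T_*=\infty$, and there is nothing to prove.
\end{proof}

\section{Appendix}
We write out the bounds for two classical metrics.

\subsection{The Riemann sphere}
Let $\rho=2/(1+|w|^2)$ and $\sigma=1$. Substitute $\cos u=\cos u_0\sin t$ in \eqref{nit}. Theorem~\ref{sphere} then says that $A(r,1)$ can be mapped onto $A(\tau,1)$ by a $\rho$-harmonic homeomorphism if and only if
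\[
\log\frac1r\le\int_0^{\pi/2}\frac{dt}{\sqrt{1-\kappa^2\sin^2t}},\qquad\kappa=\frac{1-\tau^2}{1+\tau^2}.
\]

\subsection{The hyperbolic disk}
Let $\rho=2/(1-|w|^2)$, so that $G=\sinh u$, and $u_0$, $u_1$ are the hyperbolic radii of $A'$. Theorem~\ref{neg} gives
\[
\log\frac1r\le\frac1{\cosh u_0}\arcosh\frac{\sinh u_1}{\sinh u_0}.
\]
For fixed $u_1$ and $u_0\to0$, both this bound and $T_*$ are asymptotic to $\log(1/u_0)$, so the bound is asymptotically sharp. The bounds (1.4) and (1.7) of \cite{K26} are of order $u_0^{-1/2}$ in this limit. For fixed $u_0$ and $u_1\to\infty$, the logarithmic bound of \cite{K26} is the better one.

\end{document}
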